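# A short proof of the Jurga–Todd cover time theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jurga and Todd bounded the expected time for an orbit of an interval map to become δ-dense in terms of the smallest measure of a δ-ball. We give a short elementary proof of their theorem. The upper bound is a second moment estimate, and the sharp lower bound comes from estimating one weighted sum in two ways. The proof uses only ψ-mixing at a single gap. In particular, the sharp lower bound needs neither the Markov property nor full branches. We also recover the extension to induced systems, under a moment condition that is necessary and sufficient.

## 1. Introduction

### Setting

Let $I$ be a bounded interval and $(Z_i)$ a finite or countable family of disjoint subintervals. (If two intervals share an endpoint, assign it to one of them.) Let $f:\bigcup Z_i\to I$ be continuous and strictly monotone on each $Z_i$, and let $\Lambda$ be the set of points at which all iterates of $f$ are defined. Let $\mu$ be a non-atomic $f$-invariant probability measure on $\Lambda$ with support $\overline\Lambda$, and write $\mathbb E$ for integration against $\mu$.

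A set is *$\delta$-dense* if every point of $\Lambda$ is at distance at most $\delta$ from one of its points. Put
$$\tau_\delta(x)=\inf\{n\ge1:\{x,fx,\dots,f^nx\}\text{ is $\delta$-dense}\},\qquad M(\delta)=\min_{x\in\overline\Lambda}\mu(B(x,\delta))>0 .$$
The measure $\mu$ is *Ahlfors $s$-regular* if, for some $D\ge1$,
$$D^{-1}t^s\le\mu(B(x,t))\le Dt^s\qquad(x\in\Lambda,\ 0<t\le1).$$
Here $s>0$, since $\mu$ has no atoms. The letters $c,C$ denote positive constants that depend only on the system.

An *$n$-cylinder* is a set $Z_{i_0}\cap f^{-1}Z_{i_1}\cap\dots\cap f^{-(n-1)}Z_{i_{n-1}}$. By monotonicity, the $n$-cylinders are disjoint intervals. They cover $\Lambda$.

### Known results

Jurga and Todd [JT] take $\mu$ to be the invariant measure equivalent to a conformal measure $m$. They assume four conditions (a1)–(a4) on the potential and the images of cylinders, the quasi-Bernoulli property (a5), and ψ-mixing (a6). They also assume a power bound on the $m$-measure of intervals, bounded distortion, and comparability of adjacent cylinders. Their main results are as follows.

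* **[JT, Theorem 2.2].** For some $\varepsilon>0$,
$$\frac{c}{M(\delta/\varepsilon)}\le\mathbb E\tau_\delta\le\frac{C\log(1/\delta)}{M(\varepsilon\delta)} .$$
* **[JT, Theorem 2.1].** If $m$ is Ahlfors $s$-regular, then $c\delta^{-s}\le\mathbb E\tau_\delta\le C\delta^{-s}\log(1/\delta)$. If moreover the system is Gibbs–Markov with at least two full branches, then $\mathbb E\tau_\delta\ge c\delta^{-s}\log(1/\delta)$.

Their proof constructs special families of holes and proves uniform Lasota–Yorke inequalities for the associated transfer operators. It then combines Keller–Liverani perturbation theory, a case analysis of short returns, and a dynamical version of Matthews' method [M]. I know of no other proof of these theorems.

Several related results are known. The chaos game was treated earlier in [JM, BJK]. Zhao [Z] found the almost sure exponent of $\tau_\delta$ for exponentially ψ-mixing Markov maps. Shaabanian [S] treated countable full shifts, using ψ-mixing and lemmas from [JT], without a logarithmic lower bound. The blanket time estimates of [JT2] recover the upper bound for Gibbs measures of maps with finitely many branches, all full, through large deviations for hitting times. Peres and Yang [PY] found the almost sure order of the maximal gap for dilated lacunary integer sequences.

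### The result

Our only hypothesis beyond the setting is the following.

> **(ψ)** No $Z_i$ has full measure, and there are an integer $g\ge0$ and a constant $K\ge1$ such that
> $$K^{-1}\mu(A)\mu(B)\le\mu\big(A\cap f^{-(n+g)}B\big)\le K\mu(A)\mu(B)$$
> for every $n\ge1$, every $n$-cylinder $A$ and every cylinder $B$.

**Theorem 1.** *Assume* (ψ), *and let $0<\delta\le1/2$.*

(a) *We have*
$$\frac1{4M(\delta)}\le\mathbb E\tau_\delta\le\frac{C\log(1/\delta)}{M(\delta)} .$$

(b) *If $\mu$ is Ahlfors $s$-regular, then*
$$c\,\delta^{-s}\log(1/\delta)\le\mathbb E\tau_\delta\le C\delta^{-s}\log(1/\delta).$$

Any fixed number below $1$ can replace $1/2$. Such a restriction is implicit in [JT], because $\tau_\delta\ge1$ while $\log(1/\delta)$ vanishes at $\delta=1$.

**Theorem 1 contains Theorems 2.1 and 2.2 of [JT].** In their setting $m$ is non-atomic and fully supported. Their $\mu$ is by definition the invariant measure given by Rychlik's theorem [R], whose density with respect to $m$ is bounded above and away from zero. So $\mu$ fits our setting, and it is Ahlfors $s$-regular when $m$ is.

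Condition (a6) says that the ratio $\mu(A\cap f^{-(n+g)}B)/(\mu(A)\mu(B))$ tends to $1$ uniformly as $g\to\infty$. This gives the inequalities in (ψ) with $K=2$. Their $\mu$ is the image of its symbolic coding, so if some $Z_i$ had full measure, $\mu$ would be an atom at the point coded by $iii\ldots$. Thus (ψ) holds.

Finally, [JT, Theorem 2.2] restates its bounds in terms of the Minkowski dimension $d$ of $\mu$ and $\mathrm{Err}(\delta)=|d-\log M(\delta)/\log\delta|$. That form follows from (a), because $\delta^{-d+\mathrm{Err}(\delta)}\le1/M(\delta)\le\delta^{-d-\mathrm{Err}(\delta)}$.

### What is new

The main contribution is the proof in Sections 2–4, which uses only basic measure theory and the Cauchy–Schwarz inequality. It also gives more than [JT]: the hypotheses reduce to (ψ), one can take $\varepsilon=1$, and the sharp lower bound holds without Markov structure or full branches. Section 5, which is not needed for Theorem 1, treats induced systems.

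Some ingredients are classical. Second moments and blocking for hitting times of mixing processes go back at least to Galves and Schmitt [GS]. Blocking and union bounds are applied to cover times in [BJK, Z]. Proposition 4 is a delayed form of the coupon collector's harmonic sum, and its betting interpretation is in the spirit of Li [L]. I have not seen that proposition elsewhere.

## 2. Cylinders

Let $\mathcal F_n$ be the σ-algebra on $\Lambda$ consisting of unions of $n$-cylinders, and let $\mathcal F_\infty$ be generated by all the $\mathcal F_n$. Then $\mathcal F_n\subset\mathcal F_{n+1}$ and $f^{-k}\mathcal F_n\subset\mathcal F_{n+k}$.

By additivity and the monotone class theorem, (ψ) holds for all $A\in\mathcal F_n$ and $B\in\mathcal F_\infty$. We use its two halves in the forms
$$\mu\big(A\setminus f^{-(n+g)}B\big)\le\big(1-\mu(B)/K\big)\,\mu(A),\tag{1}$$
$$\mathbb E\big[u\cdot(v\circ f^{n+g})\big]\le K\,\mathbb Eu\;\mathbb Ev,\tag{2}$$
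where $u\ge0$ is $\mathcal F_n$-measurable and $v\ge0$ is $\mathcal F_\infty$-measurable.

Let $\theta_n$ be the largest measure of an $n$-cylinder. This sequence is non-increasing, and $\theta_1<1$.

**Lemma 2.** *We have $\theta_n\le Ce^{-cn}$. In particular $\Theta:=\sum_{n\ge1}\theta_n$ is finite.*

*Proof.* An $(n+g+1)$-cylinder is contained in $A\cap f^{-(n+g)}Z_i$ for some $n$-cylinder $A$ and some $i$. Applying (1) with $B=\Lambda\setminus Z_i$ gives $\theta_{n+g+1}\le\big(1-(1-\theta_1)/K\big)\theta_n$. ∎

For an interval $U$, let $U_n^-$ be the union of the $n$-cylinders contained in $U$, and $U_n^+$ the union of those that meet $U$. The $n$-cylinders are disjoint intervals, so at most two of them meet $U$ without being contained in it. Hence
$$\mu(U_n^-)\ge\mu(U)-2\theta_n,\qquad\mu(U_n^+)\le\mu(U)+2\theta_n.\tag{3}$$

## 3. Two coupon collector inequalities

Write $T_V(x)=\inf\{n\ge0:f^nx\in V\}$.

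**Proposition 3.** *Let $U_1,\dots,U_N$ be intervals, each of measure $p>0$. There are $L\le C/p$ and sets $V_i\subset U_i$ in $\mathcal F_L$ such that*
$$\mathbb E\max_iT_{V_i}\le\frac{C\log(2N)}p .$$

*Proof.* Take $L=\lceil4\Theta/p\rceil$ and $V_i=(U_i)_L^-$. Fix $i$ and drop it from the notation. Since $\theta_L\le\Theta/L\le p/4$, (3) gives $\mu(V)\ge p/2$.

We first show that $V$ is hit within $L$ steps with probability bounded below. For $k\ge1$ we have $V\subset U_k^+\in\mathcal F_k$, so (2) and (3) give
$$\mu\big(V\cap f^{-(k+g)}V\big)\le K(p+2\theta_k)\,\mu(V).\tag{4}$$
Let $S=\sum_{j=0}^{L-1}\mathbf 1_V\circ f^j$, so that $\mathbb ES=L\mu(V)\ge2\Theta$. Expand $S^2$. Use the bound $\mu(V)$ for pairs of times at most $g$ apart, and (4) for the other pairs. Since $Lp\le4\Theta+1$, this gives
$$\mathbb ES^2\le L\mu(V)\big(1+2g+2K(Lp+2\Theta)\big)\le C_1\,\mathbb ES,$$
where $C_1=1+2g+2K(6\Theta+1)$. By Cauchy–Schwarz, the event $H=\{S>0\}\in\mathcal F_{2L}$ satisfies
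$$\mu(H)\ge\frac{(\mathbb ES)^2}{\mathbb ES^2}\ge a:=\frac{2\Theta}{C_1}.$$

Now repeat this in blocks of length $b=2L+g$. For $k\ge1$, the event $A_k=\Lambda\setminus\bigcup_{j=0}^{k-1}f^{-jb}H$ lies in $\mathcal F_{kb-g}$. We have $\mu(A_1)\le1-a$, and (1) gives $\mu(A_{k+1})\le(1-a/K)\mu(A_k)$. Therefore
$$\mu(T_V\ge kb)\le\mu(A_k)\le e^{-ak/K}.$$
A union bound over $i$ yields
$$\mathbb E\max_iT_{V_i}\le b\sum_{k\ge0}\min\{1,Ne^{-ak/K}\}\le Cb\log(2N),$$
and $b\le C/p$. ∎

**Proposition 4.** *Let $V_1,\dots,V_N\in\mathcal F_L$ be disjoint sets, each of measure at most $p$. Then*
$$\mathbb E\max_iT_{V_i}\ge\frac1{Kp}\log\frac N{L+g}.$$

The idea is to bet. At each time until all the sets have been hit, split a unit stake evenly among the sets not yet hit, and bet on where the orbit will be $L+g$ steps later. Each round returns at most $Kp$ on average. But along every orbit the total return is at least a harmonic sum.

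*Proof.* Put $\ell=L+g$ and $T=\max_iT_{V_i}$. We may assume that $N>\ell$ and that $T<\infty$ almost everywhere. Let $R_n=\#\{i:T_{V_i}>n\}$ be the number of sets not hit by time $n$. Set $w_{n,i}=1/R_n$ if $T_{V_i}>n$, and $w_{n,i}=0$ otherwise. Define
$$W=\sum_{n\ge0}\sum_{i=1}^N w_{n,i}\cdot\big(\mathbf 1_{V_i}\circ f^{n+\ell}\big).$$
Each $w_{n,i}$ is $\mathcal F_{n+L}$-measurable, and $\sum_iw_{n,i}=\mathbf 1_{\{T>n\}}$. So (2) gives
$$\mathbb EW\le Kp\sum_{n\ge0}\mu(T>n)=Kp\,\mathbb ET .$$

Now fix a point with $T<\infty$. The sets are disjoint, so their hitting times are distinct integers $t_0<t_1<\dots<t_{N-1}$. For $\ell\le k<N$, let $V_i$ be the set first hit at time $t_k$, and put $n=t_k-\ell$. Then $n\ge t_{k-\ell}\ge0$, so $R_n\le N-(k-\ell+1)$. The term $(n,i)$ of $W$ equals $1/R_n$, and different $k$ give different terms. Hence
$$W\ge\sum_{k=\ell}^{N-1}\frac1{N-k+\ell-1}=\sum_{j=\ell}^{N-1}\frac1j\ge\log\frac N\ell .$$
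Comparing the two estimates proves the proposition. ∎

## 4. Proof of Theorem 1

The next lemma reduces all $\delta$-balls to $O(1/\delta)$ targets, with no loss in the radius.

**Lemma 5.** *Let $0<\delta\le1/2$ and $q>0$. There is a family of at most $C/\delta$ intervals, each of measure $q/2$, such that every open interval $J$ of length $2\delta$ with $\mu(J)\ge q$ contains one of them.*

*Proof.* For each $z\in\delta\mathbb Z$ within distance $2\delta$ of $I$, take the shortest intervals $(z',z)$ and $(z,z'')$ of measure $q/2$, whenever they exist. Any $J$ as in the statement contains such a point $z$. One of the two components of $J\setminus\{z\}$ has measure at least $q/2$. As $\mu$ has no atoms, the chosen interval on that side of $z$ exists and lies in $J$. ∎

**Upper bounds.** Apply Lemma 5 with $q=M(\delta)$, and call the resulting intervals $U_1,\dots,U_N$. An orbit segment that visits all of them meets every ball $B(x,\delta)$ with $x\in\Lambda$. So Proposition 3 gives
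$$\mathbb E\tau_\delta\le1+\mathbb E\max_iT_{U_i}\le\frac{C\log(1/\delta)}{M(\delta)} .$$
This is the upper bound in (a). In case (b) we have $M(\delta)\ge\delta^s/D$, which gives the upper bound there.

**Lower bound in (a).** Take a closed $\delta$-ball of measure $M=M(\delta)$ centred in $\overline\Lambda$. Every finite $\delta$-dense set meets it. By invariance, $\mu(\tau_\delta\le t)\le(t+1)M\le2tM$ for real $t\ge1$, and this probability is zero for $t<1$. Hence
$$\mathbb E\tau_\delta\ge\int_0^{1/(2M)}(1-2tM)\,dt=\frac1{4M}.$$

**Lower bound in (b).** Since $\tau_\delta\ge1$, we may assume that $\delta$ is small. Take a maximal family $B_1,\dots,B_n$ of disjoint closed $\delta$-balls centred in $\Lambda$, numbered from left to right. The concentric balls of radius $3\delta$ cover $\Lambda$, so $n\ge(3\delta)^{-s}/D$.

By Lemma 2 there is $L\le C\log(1/\delta)$ with $\theta_L<\delta^s/D$. Then no $L$-cylinder contains any $B_j$. Cylinders are intervals, so no $L$-cylinder meets two odd-numbered balls. The sets $(B_j)_L^+$ with $j$ odd are therefore disjoint. There are at least $n/2$ of them, and by (3) each has measure at most $3D\delta^s$. A $\delta$-dense orbit segment visits all of them, so Proposition 4 gives
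$$\mathbb E\tau_\delta\ge\frac1{3KD\delta^s}\log\frac{n}{2(L+g)}\ge\frac{s-o(1)}{3KD}\,\delta^{-s}\log\frac1\delta\qquad(\delta\to0).$$
This completes the proof of Theorem 1. ∎

## 5. Induced systems

Theorems 6.1 and 6.2 of [JT] extend the bounds to maps with a good first return map. The same tools give this extension, without large deviation estimates.

As in [JT, §6], let $f:I\to I$ be piecewise strictly monotone, with an ergodic invariant probability measure $\mu$. We no longer assume (ψ) for $f$. Let $Y\subset I$ be an interval with $\mu(Y)>0$. Let $r$ be the first return time to $Y$, and put $F=f^r$ and $\nu=\mu|_Y/\mu(Y)$. We make two assumptions.

1. The system $(F,\nu)$ satisfies the hypotheses of Theorem 1, with $\operatorname{supp}\nu=\overline Y$ and with $r$ constant on each branch interval of $F$.
2. For some $N_1\ge1$ we have $\bigcup_{j=0}^{N_1}f^jY=I$. Moreover, for some $\lambda\ge1$, $Y$ is a finite union of intervals on each of which $f^0,\dots,f^{N_1}$ are $\lambda$-Lipschitz.

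The second assumption follows from condition (6.1) of [JT]. We use Kac's formula [A, §1.5]: for measurable $\varphi\ge0$,
$$\int\varphi\,d\mu=\mu(Y)\int\sum_{j=0}^{r(y)-1}\varphi(f^jy)\,d\nu(y).\tag{5}$$
Since $f$ is countable-to-one, (5) shows that $\mu$ has no atoms. Below, $\mathbb E$, $\tau_\delta$ and $M$ refer to $(f,\mu)$.

**Theorem 6.** (a) *If $\int r^2d\nu<\infty$, there is $\kappa>0$ such that, for $0<\delta\le1/2$,*
$$\frac1{4M(\delta)}\le\mathbb E\tau_\delta\le\frac{C\log(1/\delta)}{M(\kappa\delta)} .$$
*If in addition $\nu$ is Ahlfors $s$-regular, then $c\,\delta^{-s}\log(1/\delta)\le\mathbb E\tau_\delta\le C\delta^{-s}\log(1/\delta)$.*

(b) *If $\int r^2d\nu=\infty$, then $\mathbb E\tau_\delta=\infty$ for all small $\delta$.*

Jurga and Todd assume $\nu(r>n)=O(n^{-\gamma})$ with $\gamma>2$, which implies $\int r^2d\nu<\infty$. The first display of their Theorem 6.2 is printed without a constant $\kappa$ in the radius. Their proof and their second display both have such a constant, and that is the form proved here.

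*Proof.* Since $\tau_\delta\ge1$ and $\tau_\delta$ is monotone in $\delta$, we may assume that $\delta$ is small.

*Step 1: pulling balls back to $Y$.* Discard any one-point intervals in assumption 2. The images of the remaining intervals still cover all but finitely many points of $I$. So, given $x\in I$, there are a remaining interval $P$, a point $y\in P$ and $j\le N_1$ with $|f^jy-x|<\delta/2$.

Put $\kappa=1/(4\lambda)$. For small $\delta$, $P$ contains an open interval $J$ of length $2\kappa\delta$ with endpoint $y$, and then $f^jJ\subset B(x,\delta)$. In particular, $\mu$ has full support.

Let $q$ be the infimum of $\nu(J)$ over all open intervals $J\subset Y$ of length $2\kappa\delta$. Then $q\ge M(\kappa\delta)$, and $q\ge c\delta^s$ in the regular case. Both upper bounds will follow from $\mathbb E\tau_\delta\le C\log(1/\delta)/q$.

*Step 2: starting in $Y$.* Apply Lemma 5, at scale $\kappa\delta$, and Proposition 3 to $(F,\nu)$. The σ-algebras and hitting times now refer to $F$. We obtain $L\le C/q$ and sets $V_i\in\mathcal F_L$ such that each such $J$ contains some $V_i$, and $T=\max_iT_{V_i}$ satisfies $\int T\,d\nu\le C\log(1/\delta)/q$.

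Put $r_n=\sum_{k=0}^{n-1}r\circ F^k$ and $\rho(y)=r_{T(y)}(y)$. By Step 1, $\tau_\delta\le\rho+N_1$ almost everywhere on $Y$. With $\ell=L+g$,
$$\rho\le r_\ell+\sum_{n\ge0}\mathbf 1_{\{T>n\}}\cdot\big(r\circ F^{n+\ell}\big).$$
Since $\{T>n\}\in\mathcal F_{n+L}$, (2) gives
$$\int\rho\,d\nu\le\Big(\ell+K\int T\,d\nu\Big)\int r\,d\nu\le\frac{C\log(1/\delta)}q .$$

*Step 3: starting anywhere.* For $0\le j<r(y)$ we have
$$\tau_\delta(f^jy)\le r_{g+1}(y)+\rho(F^{g+1}y)+N_1 .$$
Insert this in (5). Apply Cauchy–Schwarz to $r\cdot r_{g+1}$. Apply (2) to $r\cdot(\rho\circ F^{g+1})$, noting that $r$ is $\mathcal F_1$-measurable and $\rho$ is $\mathcal F_\infty$-measurable. The result is
$$\mathbb E\tau_\delta\le(g+1)\int r^2d\nu+\Big(K\int\rho\,d\nu+N_1\Big)\int r\,d\nu\le\frac{C\log(1/\delta)}q .$$

*Step 4: lower bounds.* The proof of $\mathbb E\tau_\delta\ge1/(4M(\delta))$ in Section 4 did not use (ψ), so it applies here for every $\delta$.

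Suppose that $y\in Y$, that $3\delta<|Y|$, and that $\{y,\dots,f^ny\}$ is $\delta$-dense in $I$. This set meets every closed interval of length $2\delta$ in $Y$, so its points in $Y$ are $3\delta$-dense in $Y$. These points are among $y,Fy,\dots,F^ny$. Writing $\tau^F$ for the cover time of $F$, we get
$$\mathbb E\tau_\delta\ge\mu(Y)\int\tau^F_{3\delta}\,d\nu .$$
Theorem 1(b) for $(F,\nu)$ now completes the proof of (a).

For (b), note that $Y$ contains a closed $\delta$-ball. Hence $\tau_\delta(f^jy)\ge r(y)-j$ for $1\le j<r(y)$, and (5) gives
$$\mathbb E\tau_\delta\ge\frac{\mu(Y)}2\int r(r-1)\,d\nu=\infty .\qquad∎$$

**Remark.** Consider the Manneville–Pomeau map of [JT, §7.3], with parameter $\alpha\in(0,1)$, its absolutely continuous invariant measure, and $Y=[1/2,1]$. It is standard that $\nu(r>n)$ is comparable to $n^{-1/\alpha}$ (see [Y]). So $\mathbb E\tau_\delta=\infty$ for small $\delta$ whenever $\alpha\ge1/2$. This answers the question in [JT, Remark 7.2]: the restriction to $\alpha<1/2$ there is necessary.
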